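\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\Sol{{\rm Sol}}
\def\Tr{{\rm Tr}}
\def\Vol{{\rm Vol}}
\def\sign{{\rm sign}}
\def\ve{\varepsilon}

\title[Solvmanifolds and Weyl's law]{Solvmanifolds and the remainder in Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the mean square exponent of the remainder $R(\lambda)$ in Weyl's law
on closed 3-manifolds with Sol geometry. For every such manifold and every
left-invariant model metric we prove that $\int_0^T R^2=T^{3+o(1)}$, and that
$R(\lambda)=O(\lambda^{11/8+\ve})$, as against the general bound $O(\lambda^2)$.
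We also obtain a power saving on the solvmanifolds attached to totally real
fields of arbitrary degree. In that case we compare the counting function with
the von Neumann trace of the spectral projection on the universal cover, which
turns out to be a convex function of the energy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a closed Riemannian manifold $X$ of dimension $d$, the number $N(\lambda)$ of
eigenvalues of the Laplacian that do not exceed $\lambda^2$ obeys Weyl's law
$$ N(\lambda)=(2\pi)^{-d}\omega_d\,\Vol(X)\,\lambda^d+R(\lambda), $$
with $\omega_d$ the volume of the unit ball. The estimate
$R(\lambda)=O(\lambda^{d-1})$ of Avakumovi\'c, Levitan and H\"ormander \cite{Ho}
cannot be improved on the round sphere. Duistermaat and Guillemin \cite{DG}
obtained $o(\lambda^{d-1})$ when the periodic geodesics have measure zero, and
stronger dynamical hypotheses give a gain of $\log\lambda$, see \cite{Be},
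\cite{CG}. Gaining a power of $\lambda$ is a different matter, since it involves
the geodesic flow over times that are polynomial in $\lambda$. It has been done
for flat tori, where the question is a lattice point problem, for nondegenerate
integrable systems with global action variables \cite{CdV}, for Heisenberg
manifolds \cite{PT}, and for products of spheres \cite{IW}. A gain on one factor
also passes to Riemannian products \cite{HST}.

\medskip

In dimension three, these results deal with the geometries $\R^3$, $S^2\times\R$
and Nil. There is one other Thurston geometry whose closed manifolds have
infinite, virtually solvable fundamental group, namely $\Sol$, and our subject is
the size of the remainder in that case. Here the fundamental group has exponential
growth. Bolsinov and Taimanov \cite{BT} showed that the geodesic flow has positive
topological entropy, although it is smoothly integrable. Bolsinov, Dullin and
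Veselov \cite{BDV} described the spectrum in terms of the modified Mathieu equation
and of an indefinite binary quadratic form, and recovered the leading term of Weyl's
law from this description. To our knowledge, no power saving was known for any
closed $\Sol$-manifold.

\medskip

We prove that, for every closed 3-manifold locally isometric to a left-invariant
metric on $\Sol$,
\begin{equation}\label{main}
\int_0^T R(\lambda)^2\,d\lambda=T^{3+o(1)} \qquad\text{and}\qquad
R(\lambda)=O(\lambda^{11/8+\ve})
\end{equation}
(Theorems \ref{meanthm} and \ref{pointthm}). The exponent of $R$ in mean square is
therefore exactly $1$. By contrast, on rational Heisenberg 3-manifolds it is $3/2$,
see \cite{KT}. We do not prove the pointwise bound $O(\lambda^{1+\ve})$ that
\eqref{main} suggests. Its counterpart for the cubic 3-torus is the sphere problem.

\smallskip

In \S \ref{Ssolv} we work with the solvmanifolds of dimension $d=2n-1$ defined by a
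totally real field of degree $n$. These are the cusp cross sections of Hilbert
modular varieties. We expand in Fourier modes along the fiber tori, following
Atiyah--Donnelly--Singer \cite{ADS} and \cite{BDV}, and then regard the norm of the
mode as the spectral parameter, at fixed energy. This expresses $N(\lambda)$ through
the coefficient sums of Hecke $L$-functions.

\smallskip

In \S \ref{Strace} we identify the contribution of the pole at $1$ with a
von Neumann trace on the universal cover, and we show that it is convex in
$\lambda$. Short time information on the wave equation then suffices to prove
$$ R(\lambda)=O\big(\lambda^{d-1-\frac{n-1}{n+1}+\ve}\big) $$
(Theorem \ref{degreethm}). No integrability of the geodesic flow is used.

\smallskip

The last two sections treat real quadratic fields. In \S \ref{SBS} we prove a
uniform Bohr--Sommerfeld rule and show that the first three derivatives of the
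action never vanish, whatever the metric. In \S \ref{Sexp} we deduce \eqref{main}.
The exponential sums that occur are of the type found for bodies of revolution,
and for the pointwise bound we use the method by which Chamizo \cite{Ch} obtained
the exponent $11/8$ in that problem. The mean square bound is an analog of the one
of Iosevich--Sawyer--Seeger \cite{ISS} for convex bodies.

\smallskip

We write $e(x)=\exp(2\pi i x)$. Implied constants may depend on the Riemannian
manifold and on $\ve>0$, whose value may change from line to line.

\section{Solvmanifolds and totally real fields}\label{Ssolv}

Let $\K$ be a totally real field of degree $n\geq 2$, embedded in $\R^n$ by its real
places. Let $\Lambda\subset\K$ be a lattice, and let $V$ be a group of totally
positive units that preserves $\Lambda$ and has finite index in the group of all
units. Put $\fa=\{t\in\R^n : \sum t_i=0\}$, and let $e^t$ be the diagonal matrix
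with entries $e^{t_i}$. The group
$$ G=\R^n\rtimes\fa, \qquad (x,t)(x',t')=(x+e^tx',t+t'), $$
contains the cocompact lattice $\Gamma=\Lambda\rtimes\log V$. We consider
$X=\Gamma\backslash G$, of dimension $d=2n-1$, with a metric
\begin{equation}\label{metric}
|dt|^2+Q(e^{-t}dx),
\end{equation}
where $|\cdot|$ is any Euclidean norm on $\fa$ and $Q$ is any positive definite
quadratic form. These are the left-invariant metrics in which $\fa$ is orthogonal
to $\R^n$.

\subsection{Fourier modes along the fibers}

Let $\Lambda^*\subset\K$ be the dual lattice and $Q^*$ the dual form. On functions
$w(t)e(\xi\cdot x)$ the Laplacian acts by
$$ H_\xi=-\nabla_t^2+4\pi^2Q^*(e^t\xi). $$
The group $V$ acts freely on $\Lambda^*\smallsetminus\{0\}$. The Laplacian of $X$ is
therefore the direct sum of the Laplacian of the flat torus $\fa/\log V$ and of the
operators $H_\xi$ on $L^2(\fa)$, one for each nonzero $V$-orbit in $\Lambda^*$.

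A vector with nonzero coordinates can be written uniquely as $\xi=se^{t'}\sigma$,
with $\sigma\in\{\pm1\}^n$, $t'\in\fa$ and $s=|\xi_1\cdots\xi_n|^{1/n}$. Translation
by $t'$ identifies $H_\xi$ with
\begin{equation}\label{Hs}
H_\sigma(s)=-\nabla_t^2+s^2W_\sigma(t), \qquad W_\sigma(t)=4\pi^2Q^*(e^t\sigma).
\end{equation}
We have $W_\sigma(t)\gg e^{c|t|}$ for some $c>0$, so the spectrum is discrete. By the
min-max principle, the $k$-th eigenvalue ($k\geq0$) increases continuously and
strictly from $0$ to $\infty$ with $s$. Let $s_{\sigma,k}(\lambda)$ be the value of
$s$ at which it equals $\lambda^2$. Note that $s_{\sigma,k}(\lambda)\ll\lambda$.

Let $B_\sigma(s)$ be the number of $V$-orbits of vectors $\xi\in\Lambda^*$ with signs
$\sigma$ and with $|\xi_1\cdots\xi_n|\leq s^n$. Summing first over the orbits and
then over $k$, we obtain, for $\lambda\geq1$,
\begin{equation}\label{count}
N(\lambda)=\sum_\sigma\sum_{k\geq0}B_\sigma(s_{\sigma,k}(\lambda))+O(\lambda^{n-1}).
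\end{equation}

\subsection{Hecke $L$-functions}

We need the following summation formula of Friedlander--Iwaniec
\cite[Theorem 1.2]{FI}. Suppose that $A(z)=\sum a_mm^{-z}$ and
$A^\vee(z)=\sum a^\vee_mm^{-z}$ have coefficients $O(m^\ve)$, that $(z-1)A(z)$ is
entire of finite order, and that
$$ A(1-z)=(D\pi^{-n})^{z-\frac12}\prod_{j=1}^n
\frac{\Gamma(\frac{z+\kappa_j}{2})}{\Gamma(\frac{1-z+\kappa_j}{2})}\;A^\vee(z), $$
with $D$ a positive integer and $\kappa_j\in\{0,1\}$. Let $r$ be the residue of $A$
at $1$. Then there are constants $c,\delta$ such that, for $1\leq M\leq x$,
\begin{equation}\label{FI}
\begin{split}
\sum_{m\leq x}a_m=rx&+c\,x^{\frac{n-1}{2n}}\sum_{m\leq M}a_m^\vee\,
m^{-\frac{n+1}{2n}}\cos\big(2\pi n(mx/D)^{\frac1n}+\delta\big)\\
&+O\big(x^{\frac{n-1}{n}+\ve}M^{-\frac1n}\big).
\end{split}
\end{equation}

\begin{prop}\label{arith}
There is a constant $a>0$, independent of $\sigma$, such that
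$P_\sigma(s)=B_\sigma(s)-as^n$ satisfies
\begin{equation}\label{landau}
P_\sigma(s)\ll_\beta s^\beta \qquad\text{for all } s>0
\text{ and } \tfrac{n(n-1)}{n+1}<\beta\leq n.
\end{equation}
If $n=2$, there are $\gamma,c_0>0$ and complex numbers $b_m\ll m^\ve$ such that, for
$1\leq M\leq c_0s^2$,
\begin{equation}\label{voronoi}
P_\sigma(s)=s^{1/2}\,\Re\sum_{m\leq M}b_m\,m^{-3/4}e(\gamma\sqrt m\,s)
+O(s^{1+\ve}M^{-1/2}).
\end{equation}
In this case we also have
\begin{equation}\label{short}
|B_\sigma(s)-B_\sigma(s')|\ll(1+|s^2-s'^2|)(1+s+s')^\ve.
\end{equation}
\end{prop}

\proof For a character $\chi(\sigma)=\prod\sigma_j^{\kappa_j}$, consider
$$ \sum_{\xi\in(\Lambda^*\smallsetminus\{0\})/V}\chi(\sign\,\xi)\,
|\xi_1\cdots\xi_n|^{-z}. $$
When all $\kappa_j=1$ this is the Shimizu $L$-function. By Hecke's theta
function argument \cite{He}, the series is entire for $\chi\neq1$ and has only a
simple pole at $z=1$ for $\chi=1$. It has finite order, and a functional equation
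with the gamma factors above relates it to a constant multiple of the corresponding
series for $\Lambda$.

Multiplying all norms by a fixed positive integer, we obtain ordinary Dirichlet
series. Their coefficients are $O(m^\ve)$, because $\K$ has $O(m^\ve)$ ideals of
norm $m$ and $V$ has finite index in the units. This proves \eqref{short}. We apply
\eqref{FI} to each $\chi$ and isolate $\sigma$ by orthogonality of characters. For
$n=2$ this gives \eqref{voronoi}. For any $n$, the choice $M=x^{(n-1)/(n+1)}$ and the
trivial bound on the sum give \eqref{landau} for large $s$. For small $s$ we have
$B_\sigma(s)=0$, so \eqref{landau} holds there too.
\endproof

\subsection{Closed 3-manifolds with Sol geometry}

For $n=2$ the group $G$ is $\Sol$. The next lemma shows that the manifolds above
account for all closed $\Sol$-manifolds, as far as our estimates are concerned.

\begin{lem}\label{cover}
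Let $X'$ be a closed connected 3-manifold locally isometric to a left-invariant
metric on $\Sol$. Then $X'$ has a finite normal cover $X$ of the form described
above, with $n=2$. If $\nu$ is the degree of the cover, then
$$ N_{X'}(\lambda)=\nu^{-1}N_X(\lambda)+O(\lambda). $$
\end{lem}

\proof In the Lie algebra of $G$, every line complementary to $\R^2$ is conjugate
to $\fa$. So we may assume that the metric is \eqref{metric}. Its isometry group is
$G\rtimes F$, where $F$ is the group of isometric automorphisms \cite{GW}. We
identify $\fa$ with $\R$ by $t\mapsto(t,-t)$. An element of $F$ has the form
$(x,t)\mapsto(Bx,\pm t)$, where $B$ is diagonal with entries $\pm1$ in the case $+$,
and antidiagonal in the case $-$. In particular $F$ is finite.

Write $X'=\Gamma'\backslash G$, and put $\Gamma=\Gamma'\cap G$ and
$X=\Gamma\backslash G$. As a lattice in $\Sol$, the group $\Gamma$ is generated by a
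lattice $\Lambda\subset\R^2$ and an element $(v,\tau)$ with $\tau\neq0$. After
conjugation, $v=0$. Since $E={\rm diag}(e^\tau,e^{-\tau})$ preserves $\Lambda$, the
number $e^\tau$ is a real quadratic unit, and a diagonal change of the coordinates
$x$ puts $\Lambda$ inside $\K=\Q(e^\tau)$. Thus $X$ has the required form.

It remains to show that each $g\neq1$ in $\Gamma'/\Gamma$ has trace $O(\lambda)$ on
the span of the eigenfunctions of $X$ with eigenvalue at most $\lambda^2$. The
element $g$ permutes the summands indexed by the orbits, and the zero mode
contributes $O(\lambda)$. Suppose that $g$ preserves the summand of $\xi\neq0$. Then
it has a representative $(x,t)\mapsto(Cx+v',\pm t+\tau')$ with $C^T\xi=\xi$.

In the case $+$, the matrix $C$ is diagonal and $\xi_1\xi_2\neq0$. Hence $C=1$ and
$g=1$, which is excluded. In the case $-$, the possible matrices are $E^jC_0$, for a
fixed antidiagonal $C_0$, and conjugation by $E$ changes $j$ by $2$. The orbit of
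$\xi$ therefore meets one of at most two fixed lines. There are $O(\lambda)$ such
orbits with $|\xi_1\xi_2|\ll\lambda^2$. On the summand of each of them, $g$ acts as a
scalar of modulus one times a reflection in $t$. The eigenfunctions of $H_\xi$ are
alternately even and odd under this reflection, so each orbit contributes at most
$1$ in modulus.
\endproof

\section{The von Neumann trace and fields of arbitrary degree}\label{Strace}

The main terms in Proposition \ref{arith} contribute to \eqref{count} the function
$$ \cN(\lambda)=a\sum_\sigma\sum_{k\geq0}s_{\sigma,k}(\lambda)^n, $$
which we extend by zero to $\lambda\leq0$. We first check that this sum converges.

\begin{lem}\label{moments}
For $\beta>0$ and $\lambda>0$ we have
$\sum_k s_{\sigma,k}(\lambda)^\beta\ll_\beta\lambda^{n-1+\beta}$.
\end{lem}

\proof By the Golden--Thompson inequality,
$$ \#\{k: s_{\sigma,k}(\lambda)\geq s\}\ll\Tr\exp(-H_\sigma(s)/\lambda^2)
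\ll\lambda^{n-1}\int_\fa\exp(-s^2W_\sigma/\lambda^2)\,dt. $$
We integrate against $\beta s^{\beta-1}ds$ and use
$\int_\fa W_\sigma^{-\beta/2}\,dt<\infty$.
\endproof

\subsection{The universal cover}

Let $\Delta_G$ be the Laplacian of $G$. The von Neumann trace of a function of
$\Delta_G$ is $\Vol(X)$ times the constant value of its kernel on the diagonal.

\begin{lem}\label{vN}
The function $\cN(\lambda)$ is a constant multiple of the von Neumann trace of the
spectral projection ${\bf 1}_{[0,\lambda^2]}(\Delta_G)$.
\end{lem}

\proof By Fourier transform in $x$, the kernel of $\exp(-\tau\Delta_G)$ at the identity
is a constant multiple of $\int_{\R^n}\exp(-\tau H_\xi)(0,0)\,d\xi$. For
$\xi=se^t\sigma$ the integrand equals $\exp(-\tau H_\sigma(s))(t,t)$, and $d\xi$ is a
constant multiple of $s^{n-1}ds\,dt$. Up to a factor independent of $\tau$, we obtain
$$ \sum_\sigma\int_0^\infty\Tr\exp(-\tau H_\sigma(s))\;a n\,s^{n-1}ds
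=\int_0^\infty\exp(-\tau\lambda^2)\,d\cN(\lambda). $$
The claim follows from the uniqueness of Laplace transforms.
\endproof

\subsection{Convexity}

A general counting function is only monotone. The function $\cN$ has a stronger
property, which is worth one more order in the Tauberian argument.

\begin{lem}\label{convex}
The function $\cN$ is convex on $\R$.
\end{lem}

\proof Fix $\sigma$ and $\lambda>0$. On the Hilbert space $L^2(\fa,W_\sigma dt)$
consider the closed semibounded form
$$ w\mapsto\int_\fa\big(|\nabla w|^2-\lambda^2|w|^2\big)\,dt. $$
Its domain does not depend on $\lambda$. Its $k$-th min-max value is less than $-s^2$
exactly when the $k$-th eigenvalue of $H_\sigma(s)$ is less than $\lambda^2$. That
value is therefore $-s_{\sigma,k}(\lambda)^2$. By Ky Fan's principle,
$$ \sum_{k<K}s_{\sigma,k}(\lambda)^2
=\sup\,\sum_{k<K}\int_\fa\big(\lambda^2|w_k|^2-|\nabla w_k|^2\big)\,dt, $$
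where the supremum is over orthonormal families in the form domain. These partial sums
are thus convex in $\lambda$. By summation by parts, so is
$\sum_{k<K}r_k\,s_{\sigma,k}^2$ whenever $r_0\geq\cdots\geq r_{K-1}\geq0$.

The function $y^{n/2}$ on $y\geq0$ is the supremum of its tangent lines, whose slopes
are nonnegative and nondecreasing in $y$. Since $s_{\sigma,k}$ is nonincreasing in
$k$, it follows that $\sum_{k<K}s_{\sigma,k}^n$ is a supremum of such weighted sums
plus constants. Hence it is convex. We let $K\to\infty$ and note that
$0\leq\cN(\lambda)\ll\lambda^d$ for $\lambda>0$, so that the extension by zero is
convex as well.
\endproof

\begin{prop}\label{Nasym}
There is a constant $C$ such that $\cN(\lambda)=C\lambda^d+O(\lambda^{d-2})$.
\end{prop}

\proof Let $\rho$ be a Schwartz function whose Fourier transform is supported in a
sufficiently small neighborhood of $0$. The short time expansion of the wave trace
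(\cite{Ho}, \cite[Proposition 2.1]{DG}) gives
$$ (\rho*dN)(\lambda)=c\,\lambda^{d-1}\int\rho+O(\lambda^{d-2}),
\qquad\lambda\to+\infty, $$
with $c$ independent of $\rho$. For even $\rho$ the error is $O(\lambda^{d-3})$, since
the subprincipal symbol vanishes. By finite propagation speed, the trace of
$\cos(t\sqrt\Delta)$ on $X$ agrees for small $t$ with the von Neumann trace of
$\cos(t\sqrt{\Delta_G})$. By Lemma \ref{vN}, an expansion of the same form holds for
$\rho*d\cN$.

Choose $\rho$ even, nonnegative, positive on $[0,1]$ and of integral one. Applying
the expansion to $\rho$ and to $\rho'$, we get
$$ \rho*\cN=C\lambda^d+O(\lambda^{d-2}), \qquad \rho*\cN''=O(\lambda^{d-2}). $$
By Lemma \ref{convex}, $\cN''$ is a positive measure. Hence
$\cN''([\lambda,\lambda+1])\ll(1+|\lambda|)^{d-2}$ for all real $\lambda$. It follows
that
\begin{align*}
0\leq(\rho*\cN-\cN)(\lambda)
&=\int_0^\infty\rho(h)\big(\cN(\lambda+h)+\cN(\lambda-h)-2\cN(\lambda)\big)\,dh\\
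&\leq\int_0^\infty\rho(h)\,h\;\cN''([\lambda-h,\lambda+h])\,dh\ll\lambda^{d-2}.
\end{align*}
\endproof

\subsection{The remainder}

We can now combine the arithmetic and the spectral estimates.

\begin{thm}\label{degreethm}
Let $X$ be a solvmanifold of dimension $d=2n-1$ attached to a totally real field of
degree $n\geq2$, with any metric of the form \eqref{metric}. Then
$$ R(\lambda)=O\big(\lambda^{d-1-\frac{n-1}{n+1}+\ve}\big). $$
\end{thm}

\proof By \eqref{count}, \eqref{landau} and Lemma \ref{moments}, we have
$N(\lambda)=\cN(\lambda)+O(\lambda^{n-1+\beta})$ for every $\beta>n(n-1)/(n+1)$. Since
$$ n-1+\frac{n(n-1)}{n+1}=d-1-\frac{n-1}{n+1}>d-2, $$
the result follows from Proposition \ref{Nasym}. The constant $C$ is identified by
Weyl's law.
\endproof

\section{Real quadratic fields and the Bohr--Sommerfeld rule}\label{SBS}

From now on $n=2$. We fix $\sigma$ and drop it from the notation, and we scale the
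metric so that $|dt|^2=dt^2$. The potential in \eqref{Hs} is
$W=A_1e^{2t}+A_2e^{-2t}+2A_3$, with $A_1,A_2>0$ and $A_3^2<A_1A_2$. We translate $t$
and multiply $s$ by a constant, which affects only the constants in Proposition
\ref{arith}. This gives
\begin{equation}\label{mathieu}
H(s)=-\partial_t^2+s^2q(t), \qquad q(t)=q_0+2\sinh^2t, \qquad 0<q_0<2.
\end{equation}

\subsection{The action integral}

For $0<u\leq u_*=q_0^{-1/2}$ put
$$ J(u)=\frac1\pi\int_\R(1-u^2q(t))_+^{1/2}\,dt. $$
This function decreases from $\infty$ to $0$. Let $\varphi:[0,\infty)\to(0,u_*]$ be
its inverse. The inequality $q_0<2$, which comes from the positivity of the metric,
rules out all the degeneracies that would affect our exponential sums.

\begin{lem}\label{action}
The function $\varphi$ is smooth on $[0,\infty)$. With $\Phi=(\varphi')^{-2}$ we have,
uniformly on this half line,
$$ -\varphi'\asymp\varphi''\asymp\varphi, \qquad |\varphi^{(r)}|\ll_r\varphi,
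\qquad \Phi'\asymp\Phi''\asymp\Phi. $$
\end{lem}

\proof We substitute $\sqrt2\,u\sinh t=(1-u^2q_0)^{1/2}\sin\theta$, with
$|\theta|\leq\pi/2$, and put
$$ b=2-q_0\sin^2\theta>0, \qquad D=\sin^2\theta+u^2b. $$
Then $(1-u^2q)^{-1/2}dt=D^{-1/2}d\theta$, and we obtain
\begin{equation}\label{Jprime}
-uJ'=\frac1\pi\int\frac{\sin^2\theta+u^2q_0\cos^2\theta}{D^{1/2}}\,d\theta,
\qquad J-uJ'=\frac1\pi\int\frac{d\theta}{D^{1/2}}.
\end{equation}
Thus $J$ is smooth up to $u_*$ and $J'<0$. Differentiating the second identity gives
$$ J''=\frac1\pi\int bD^{-3/2}\,d\theta>0, \qquad
J'''=-\frac{3u}{\pi}\int b^2D^{-5/2}\,d\theta<0. $$
At $u=\varphi(y)$ we have $\varphi''=-J''/J'^3$, $\Phi'=2J''$ and $\Phi''=2J'''/J'$.
All three are positive, which proves the lemma on compact intervals.

The numerator in the first integral of \eqref{Jprime} is at most $D$. Therefore every
power of $u\partial_u$, applied to that integrand, gives a uniformly bounded
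function. By dominated convergence, $-uJ'\to2/\pi$ and $(u\partial_u)^rJ\to0$ for
$r\geq2$, as $u\to0$. Hence $(\log\varphi)'\to-\pi/2$ as $y\to\infty$, while the higher
derivatives of $\log\varphi$ tend to zero. It follows that
$\varphi^{(r)}/\varphi\to(-\pi/2)^r$ and $\Phi^{(r)}/\Phi\to\pi^r$.
\endproof

\subsection{Uniform quantization}

We need the Bohr--Sommerfeld rule both at the bottom of the well and when the well is
very wide. We obtain it from the Liouville transformation to the harmonic
oscillator, as in Olver \cite{Ol}.

\begin{prop}\label{BS}
If $s>0$ and $\lambda^2$ is the $k$-th eigenvalue of $H(s)$, then
$$ \lambda J(s/\lambda)=k+\frac12+O\Big(\frac1{k+1}+\frac1s\Big). $$
\end{prop}

\proof Define $t_0>0$ by $\lambda^2=s^2q(t_0)$. The eigenfunction solves $w''=fw$, with
$$ f=2s^2(\sinh^2t-\sinh^2t_0)=2s^2\sinh(t-t_0)\sinh(t+t_0). $$
Define $\alpha>0$ and $\delta$ by
$$ \alpha^2=2\lambda J(s/\lambda)=\frac4\pi\int_0^{t_0}|f|^{1/2}dt
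\asymp s\,t_0\sinh t_0, \qquad \delta=\tfrac12\min(1,t_0). $$
For $t\geq0$ put
$$ S(t)=\Big|\int_{t_0}^t|f|^{1/2}\Big|, \qquad
\eta(t)=\sign(t-t_0)\,(3S/2)^{2/3}. $$
The function $\eta$ is smooth, with $\eta'>0$ and $\eta\eta'^2=f$. Let $h(z)$, for
$z\geq0$, be the function defined in the same way from $z^2-1$, and define $\zeta(t)$
by $\eta=\alpha^{4/3}h(\zeta/\alpha)$. Then
$$ (\zeta^2-\alpha^2)\zeta'^2=f. $$
Our choice of $\alpha$ gives $\zeta(0)=0$, and $\zeta$ extends to an odd
diffeomorphism of $\R$. As a function of $\zeta$, $\tilde w=\zeta'^{1/2}w$ satisfies
\begin{equation}\label{weber}
-\tilde w''+(\zeta^2+\psi)\tilde w=\alpha^2\tilde w, \qquad
2\psi=\frac{\{\zeta,t\}}{\zeta'^2}
=\frac{\{\eta,t\}}{\zeta'^2}-\frac{\{h,z\}}{\alpha^2}.
\end{equation}
Here braces denote Schwarzian derivatives, $z=\zeta/\alpha$, and the last expression
applies for $t\geq0$. We claim that, for $t\geq0$,
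\begin{equation}\label{claim}
|\{\eta,t\}|\ll\delta^{-2}, \qquad \zeta'^2\gg s.
\end{equation}

Suppose first that $|t-t_0|\geq\delta$. We have
\begin{equation}\label{schw}
\{\eta,t\}=\frac{f''}{2f}-\frac{5f'^2}{8f^2}+\frac{5|f|}{18S^2}.
\end{equation}
The factorization of $f$ gives $|f'/f|\ll\delta^{-1}$ and $|f''/f|\ll\delta^{-2}$ at
all nonnegative points at distance at least $\delta/2$ from $t_0$. In particular,
$|f|$ varies by a bounded factor on the segment of length $\delta/2$ that starts at
$t$ and points towards $t_0$. Hence $S\gg\delta|f|^{1/2}$, which gives the first bound
in \eqref{claim}. For the second, put $t_1=\max(t,t_0)$. Then
$|f|\asymp s^2\sinh^2t_1$ and $\zeta^2+\alpha^2\ll\alpha^2+S\ll s\,t_1\sinh t_1$. So
$\zeta'^2\geq|f|/(\zeta^2+\alpha^2)\gg s$.

Suppose next that $|t-t_0|\leq\delta$. Write $f=(t-t_0)g$. Then $g\asymp f'(t_0)$ and
$|g^{(r)}|\ll_r\delta^{-r}f'(t_0)$, and
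$$ \eta'=g^{1/2}\Big(\frac32\int_0^1
\big(\tau\,g(t_0+\tau(t-t_0))\big)^{1/2}d\tau\Big)^{-1/3}. $$
Thus $\eta'\asymp f'(t_0)^{1/3}$ and $|\eta^{(r+1)}|\ll_r\delta^{-r}\eta'$, which gives
the first bound. Moreover $S\ll f'(t_0)^{1/2}\delta^{3/2}\ll\alpha^2$, so $z$ is
bounded and $h'(z)\asymp1$. Therefore
$$ \zeta'^6\asymp\frac{\eta'^6}{\alpha^2}
\asymp\frac{s^4\sinh^22t_0}{s\,t_0\sinh t_0}\gg s^3. $$
This proves \eqref{claim}.

The function $\{h,z\}$ is continuous on $[0,\infty)$, and it tends to zero at infinity
by the analog of \eqref{schw}. Since $\alpha^2\gg s\delta^2$, we conclude that
$\sup|\psi|\ll(s\delta^2)^{-1}$.

The solution $\tilde w$ of \eqref{weber} has exactly $k$ zeros. It is square
integrable, since $\zeta'^2\leq f$ for large $|t|$. Hence $\alpha^2$ is the $k$-th
eigenvalue of $-\partial_\zeta^2+\zeta^2+\psi$, and the min-max principle gives
$$ |\alpha^2-(2k+1)|\ll(s\delta^2)^{-1}. $$
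For $t_0\geq1$ the right hand side is $O(1/s)$. For $t_0\leq1$ we use
$q\geq q_0+2t^2$, which gives $2s^2\sinh^2t_0\geq\sqrt2\,s(2k+1)$. Then
$s\delta^2\gg k+1$.
\endproof

We can now replace the numbers $s_k=s_k(\lambda)$ by the explicit values
$$ \tilde s_k=\lambda\,\varphi\Big(\frac{k+1/2}{\lambda}\Big). $$

\begin{cor}\label{replace}
There is a constant $C$ such that
$$ \sum_{k\geq0}B(s_k)=C\lambda^3+\sum_{k\geq0}P(\tilde s_k)+O(\lambda^{1+\ve}). $$
\end{cor}

\proof Choose $s_*>0$ with $B(2s_*)=0$, and let $\lambda$ be large. If $s_k\geq s_*$,
then Proposition \ref{BS} and the bound $|\varphi'|\ll\varphi$ give
$$ \Big|\log\frac{\tilde s_k}{s_k}\Big|
\ll\frac1\lambda\Big(\frac1{k+1}+\frac1{s_k}\Big),
\qquad\text{hence}\qquad |\tilde s_k^2-s_k^2|\ll\frac{\lambda}{k+1}+1. $$
As $\varphi$ decays exponentially, there are $O(\lambda\log\lambda)$ such $k$. By
\eqref{short}, replacing $s_k$ by $\tilde s_k$ in these terms costs
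$O(\lambda^{1+\ve})$.

If $s_k<s_*$, the $k$-th eigenvalue $\lambda'^2$ of $H(s_*)$ exceeds $\lambda^2$. So
$$ k+\tfrac12\geq\lambda'J(s_*/\lambda')-O(1)\geq\lambda J(s_*/\lambda)-O(1), $$
which gives $\tilde s_k\leq2s_*$. Thus $B(s_k)=B(\tilde s_k)=0$.

Finally, since $(\varphi^2)''$ is integrable, the midpoint rule gives
$\sum_k\tilde s_k^2=\lambda^3\int_0^\infty\varphi^2+O(\lambda)$.
\endproof

\section{Exponential sums and the remainder in dimension three}\label{Sexp}

It remains to estimate
$$ \cP(\lambda)=\sum_{k\geq0}P(\tilde s_k). $$
By \eqref{landau} this sum is $o(\lambda^3)$. The cubic terms of Corollary
\ref{replace}, summed over $\sigma$, must therefore add up to the Weyl term. By
\eqref{count},
\begin{equation}\label{reduction}
R(\lambda)=\sum_\sigma\cP_\sigma(\lambda)+O(\lambda^{1+\ve}).
\end{equation}

\subsection{The dual sum}

We use van der Corput's transformation in the following form
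\cite[Lemma 5.5.3]{Hu}. Let $f$ be a real $C^4$ function on an interval $I$ of length
at most $K$, with $f''\asymp FK^{-2}$ and $|f^{(r)}|\ll FK^{-r}$ for $r=3,4$. Let $g$
have supremum and total variation at most $g_0$. Then
\begin{equation}\label{Bprocess}
\begin{split}
\sum_{k\in I\cap\Z}g(k)e(f(k))={}&\sum_{\nu\in f'(I)\cap\Z}
\frac{g(x_\nu)}{f''(x_\nu)^{1/2}}\,e\big(f(x_\nu)-\nu x_\nu+\tfrac18\big)\\
&+O\big(g_0(KF^{-1/2}+\log(2+F/K))\big),
\end{split}
\end{equation}
where $f'(x_\nu)=\nu$.

For $m>0$ and $0<p\leq\gamma\sqrt m\,|\varphi'(0)|$, define $y=y(m,p)\geq0$ and
$\ell(m,p)$ by
$$ \gamma\sqrt m\,\varphi'(y)=-p, \qquad \ell(m,p)=\gamma\sqrt m\,\varphi(y)+py. $$
The first equation reads $m=(p/\gamma)^2\Phi(y)$. By Lemma \ref{action},
\begin{equation}\label{ell}
\partial_m\ell=\frac{\gamma\varphi(y)}{2\sqrt m}, \qquad \partial_p\ell=y, \qquad
\partial_my\asymp m^{-1}, \qquad -\partial_m^2y\asymp m^{-2}.
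\end{equation}
The same lemma shows that $\omega=e(1/8)(\varphi/\gamma\varphi'')^{1/2}$ is bounded and
has bounded derivative. For integers $j\geq0$ put $u_j=\varphi(j+1)$.

\begin{prop}\label{dual}
Let $T$ be large and $T\leq\lambda\leq2T$. For each of the $O(\log T)$ indices $j$
with $c_0T^2u_j^2\geq1$, choose $1\leq M_j\leq c_0T^2u_j^2$, and put
$$ \Sigma_j(\lambda)=\sum_{m\leq M_j}\frac{b_m}{m}
\sum_{\substack{p\geq1\\ j\leq y(m,p)\leq j+1}}
(-1)^p\,\omega(y(m,p))\,e(\lambda\,\ell(m,p)). $$
Then
$$ \cP(\lambda)=\sum_j\Big(\lambda\,\Re\,\Sigma_j(\lambda)
+O\big(T^{2+\ve}u_jM_j^{-1/2}\big)\Big)+O(T^{1+\ve}). $$
\end{prop}

\proof We split the sum over $k$ into the blocks $j\leq(k+1/2)/\lambda<j+1$. Each block
has $O(T)$ terms, and on it $Tu_j\leq\tilde s_k\ll Tu_j$. Since $P(s)\ll s^2$ and the
$u_j$ decrease geometrically, the blocks with $c_0T^2u_j^2<1$ contribute $O(T)$ in
total.

On the other blocks we insert \eqref{voronoi} with $M=M_j$. This produces the first
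error term. We then apply \eqref{Bprocess} to
$$ f(k)=\gamma\sqrt m\,\tilde s_k, \qquad g(k)=\tilde s_k^{1/2}. $$
By Lemma \ref{action}, its hypotheses hold with $K=\lambda$, $F=Tu_j\sqrt m$ and
$g_0\asymp(Tu_j)^{1/2}$. For $\nu=-p$ we have $x_\nu=\lambda y(m,p)-1/2$, and the
corresponding term is
$$ \lambda\,m^{-1/4}(-1)^p\,\omega(y(m,p))\,e(\lambda\,\ell(m,p)). $$
The errors in \eqref{Bprocess} add up to
$$ \ll\sum_{m\leq M_j}m^{-3/4+\ve}\big(Tm^{-1/4}+(Tu_j)^{1/2}\log T\big)
\ll T^{1+\ve}, $$
because $M_j\ll T^2$.
\endproof

Let $\Sigma_{j,M}$ be the part of $\Sigma_j$ with $M\leq m<2M$, where $M\leq M_j$ is a
power of two. There are $O(\log^2T)$ of these sums. In $\Sigma_{j,M}$ we have
$p\asymp Y$, where $Y=u_j\sqrt M$. If the sum is not empty, then
\begin{equation}\label{Y}
1\ll Y\ll\sqrt M\ll T.
\end{equation}
For fixed $p$, the variable $m$ runs over the integers of an interval, since $y$ is
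monotone in $m$.

\subsection{The mean square}

The frequencies $\ell(m,p)$ do not depend on $\lambda$, so the mean square is governed
by their spacing.

\begin{thm}\label{meanthm}
On every closed 3-manifold locally isometric to a left-invariant metric on $\Sol$, we
have, for large $T$,
$$ \frac{T^3}{(\log T)^3}\ll\int_0^TR(\lambda)^2\,d\lambda\ll T^{3+\ve}. $$
\end{thm}

\proof For the upper bound, by Lemma \ref{cover} and \eqref{reduction}, it is enough
to show that $\int_T^{2T}\cP^2\ll T^{3+\ve}$. We take $M_j=c_0T^2u_j^2$ in Proposition
\ref{dual}. All the error terms are then $O(T^{1+\ve})$.

We majorize the indicator function of $[T,2T]$ by a nonnegative function of integral
$O(T)$ whose Fourier transform is supported in $[-1/T,1/T]$. This gives
$$ \frac1T\int_T^{2T}|\Sigma_{j,M}|^2\,d\lambda\ll\frac{T^\ve}{M^2}\;
\#\Big\{(m,p,m',p'):|\ell(m,p)-\ell(m',p')|\leq\frac1T\Big\}, $$
where both pairs lie in the range of summation. There are $O(MY^2)$ choices of
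$(m,p,p')$. By \eqref{ell} we have $\partial_m\ell\asymp Y/M$, so each of them leaves
$O(1+M/(YT))$ values of $m'$. By \eqref{Y}, the right hand side is
$$ \ll T^\ve\Big(\frac{Y^2}{M}+\frac YT\Big)\ll T^\ve. $$
Summing over $j$ and $M$ proves the upper bound.

The lower bound comes from the second heat coefficient, as in \cite{JP}. A
left-invariant metric on a solvable group is either flat or of negative scalar
curvature \cite[Theorem 3.1]{Mi}. Ours is not flat, since the fundamental group has
exponential growth. The expansion of $\Tr\exp(-\Delta/\tau^2)$ as $\tau\to\infty$
therefore gives
$$ \int_0^\infty R(\lambda)\,\frac{2\lambda}{\tau^2}\exp(-\lambda^2/\tau^2)\,d\lambda
=c\,\tau+O(\tau^{-1}), \qquad c\neq0. $$
Take $\tau=T/\log T$. The range $\lambda>T$ contributes $o(1)$, and the
Cauchy--Schwarz inequality on $[0,T]$ gives $\tau^2\ll\tau^{-1}\int_0^TR^2$.
\endproof

By Chebyshev's inequality, it follows that for each $\ve>0$ the bound
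$|R(\lambda)|\leq\lambda^{1+\ve}$ holds outside a set of density zero.

\subsection{The pointwise estimate}

Following \cite{Ch}, we remove the arithmetic coefficients $b_m$ by the
Cauchy--Schwarz inequality. We then use van der Corput's second derivative test
\cite[Theorem 2.2]{GK}: if $|f''|\asymp\mu$ on an interval of length at most $M$, then
the sum of $e(f(m))$ over the integers in it is $O(M\mu^{1/2}+\mu^{-1/2})$.

\begin{thm}\label{pointthm}
On every closed 3-manifold locally isometric to a left-invariant metric on $\Sol$, we
have
$$ N(\lambda)=\frac{\Vol(X)}{6\pi^2}\,\lambda^3+O(\lambda^{11/8+\ve}). $$
\end{thm}

\proof As before, it suffices to estimate $\cP$. In Proposition \ref{dual} we take
$T=\lambda$ and $M_j=\min(c_0\lambda^2u_j^2,\lambda^{5/4})$. The error terms are then
$O(\lambda^{11/8+\ve})$, and we have to prove that
$\Sigma_{j,M}\ll\lambda^{3/8+\ve}$ for $M\leq\lambda^{5/4}$.

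Put $H=\min(\lambda^{1/2},Y)\gg1$, and divide the range of $p$ into $O(Y/H)$ intervals
of length $H$. We apply the Cauchy--Schwarz inequality to the sum over $m$ and over
these intervals, and expand the square. This gives
$$ |\Sigma_{j,M}|^2\ll\frac{\lambda^\ve\,Y}{MH}\sum_{|p-p'|\leq H}|Z(p,p')|, $$
where
$$ Z(p,p')=\sum_m\omega(y(m,p))\,\overline{\omega(y(m,p'))}\;
e\big(\lambda\,\ell(m,p)-\lambda\,\ell(m,p')\big). $$
Here $m$ runs over the interval on which both pairs lie in the range of summation.

For $p=p'$ we have $Z\ll M$. For $|p-p'|=h\geq1$, it follows from \eqref{ell} that the
second derivative of the phase with respect to $m$ has modulus
$$ \lambda\,\Big|\int_{p'}^p\partial_m^2y(m,v)\,dv\Big|\asymp\frac{\lambda h}{M^2}. $$
The weights have bounded variation in $m$, because $y$ is monotone and stays in
$[j,j+1]$. The second derivative test and partial summation give
$$ Z(p,p')\ll(\lambda h)^{1/2}+M(\lambda h)^{-1/2}. $$
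Summing over $h\leq H$ and over the $O(Y)$ values of $p$, we obtain
$$ |\Sigma_{j,M}|^2\ll\lambda^\ve\Big(\frac{Y^2}{H}
+\frac{Y^2}{M}(\lambda H)^{1/2}+\frac{Y^2}{(\lambda H)^{1/2}}\Big). $$
Since $Y^2\ll M\leq\lambda^{5/4}$ and $H=\min(\lambda^{1/2},Y)\gg1$, each of the three
terms is $O(\lambda^{3/4})$.
\endproof

\end{document}
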